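\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ma}{\mathcal}
\newcommand{\la}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\begin{center}
{\bf\large THE RANK OF THE HIGHER GAUSSIAN MAPS\\ OF A GENERAL CURVE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent
{\bf Abstract:}
We study the maximal rank problem for Gaussian maps of arbitrary order.
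We solve it for the general Prym-canonical curve, and for the general curve
of any level: all the maps have maximal rank, in every genus. For the general
canonical curve of genus $g$ we solve it asymptotically: the $k$-th map is
surjective for $k\le\sqrt g-O(g^{2/5})$, and its domain is zero for
$k\ge\sqrt g+O(g^{2/5})$.
}

{\small\tableofcontents}

\section{Introduction}
This paper is concerned with the rank of the higher Gaussian maps on a curve
with general moduli.

Let $L$ be a line bundle on a smooth curve $C$ of genus $g$. If a section of
$L\boxtimes L$ vanishes to order $k$ along the diagonal of $C\times C$, its
leading term is a section of $L^{\otimes2}\otimes\omega_C^{\otimes k}$. This
defines the $k$-th Gaussian map $\gamma_k$ of $L$ (see \cite{wahl2}). The
question is whether these maps have maximal rank for general $C$ and, in
particular, from which genus on $\gamma_k$ is surjective.

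The most studied case is $L=\omega_C$. Here $\gamma_0$ is the multiplication
map of Noether's theorem. J.\ Wahl \cite{wahl1} showed that $\gamma_1$ is not
surjective for a hyperplane section of a K3 surface, while C.\ Ciliberto,
J.\ Harris and R.\ Miranda \cite{CHM} proved that it is surjective for a
general curve of genus $g\ge10$, $g\ne11$. The map $\gamma_2$ is related to
the second fundamental form of the Torelli map \cite{CPT}. A.\ Calabri,
Ciliberto and Miranda \cite{CaCM} proved that it has maximal rank on a general
curve, so that it is surjective for $g\ge18$.

For arbitrary $k$, the best result known to us is due to A.\ D.\ Rios Ortiz
\cite{rios}, who used curves on K3 surfaces to obtain surjectivity for
$g>4(k+2)^2+2$. A dimension count predicts the threshold $(k+1)(k+4)$, which
is about four times smaller.

The other classical case is $L=\omega_C\otimes\eta$, with $\eta$ of order two.
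Then $\gamma_0$ is the codifferential of the Prym map, and is surjective for a
general pair $(C,\eta)$ when $g\ge6$ \cite{beauville}. The same holds for
$\gamma_1$ when $g\ge12$, by work of Ciliberto and A.\ Verra \cite{CV} and of
C.\ Barchielli and P.\ Frediani \cite{BF}, and for $\gamma_2$ when $g\ge20$, by
work of E.\ Colombo and Frediani \cite{CF}. For higher $k$, D.\ Faro and
I.\ Spelta \cite{FS} proved surjectivity for suitable curves on Enriques
surfaces, whose genus exceeds $8(k+2)^2$.

\bigskip
The first part of the paper settles the second case, for $\eta$ of any order
$\ell\ge2$. We show in Theorem \ref{level} that all the Gaussian maps of a
general pair $(C,\eta)$ have maximal rank. In particular $\gamma_k$ is
surjective exactly when $g\ge(k+2)(k+3)$, which continues the sequence
$6,12,20$.

For the proof we specialize $\eta$ to a limit root, in the sense of
L.\ Caporaso, C.\ Casagrande and M.\ Cornalba \cite{CCC}, on a rational curve
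with all its nodes blown up. The problem then becomes one about plane curves
with $g$ general multiple points. A relation of this kind between the
symmetric square of a general curve and the blown-up plane goes back to
Ciliberto and A.\ Kouvidakis \cite{CK}, who studied ample cones. The plane
statement that we need is a case of the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture. For points of equal
multiplicity $m$, that conjecture is known when their number is a square
\cite{evain} or is at least $4m^2$ \cite{roe}. Our critical number is
$(m+1)(m+2)$, so we give a proof, based on the monomial methods of
M.\ Dumnicki and W.\ Jarnicki \cite{dum,DJ}.

The last section deals with the canonical bundle. In Theorem \ref{canonical}
we prove maximal rank for every $k$ outside an interval of length $O(g^{2/5})$
around $\sqrt g$. Thus $\gamma_k$ is surjective as soon as
$g\ge k^2+O(k^{9/5})$. This replaces the constant $4$ of \cite{rios} by the
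predicted constant $1$. As in \cite{CHM} and \cite{CaCM}, we degenerate to a
union of rational curves and treat the conditions at the nodes separately. The
new ingredient is a dual graph, with unequal edge multiplicities, for which
these conditions form a block triangular system that uses almost all the
unknowns. We do not determine the ranks inside the exceptional interval, so
the exact threshold for the canonical bundle remains open.

\subsection{Notation}
The ground field is $\C$, and $g\ge2$. A \emph{level $\ell$ curve} is a pair
$(C,\eta)$, where $C$ is a smooth curve and $\eta$ a line bundle of order
exactly $\ell$. The moduli space of level $\ell$ curves of genus $g$ is
irreducible.

We write $\Delta$ for the diagonal in the square of a curve. The
\emph{$m$-jet} of a section at a smooth point $p$ of a surface is its class
modulo $\mathfrak m_p^m$. Thus the $m$-jets at $p$ form a space of dimension
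$\binom{m+1}2$.

\section{Gaussian maps of line bundles}
\subsection{The main definition}
Let $L$ be a line bundle on a smooth curve $C$.

\begin{defi}
For $k\ge0$, let $R_k(L)\subset H^0(L)\otimes H^0(L)$ be the space of sections
of $L\boxtimes L$ which vanish to order at least $k$ along $\Delta$, and which
are multiplied by $(-1)^k$ when the two factors are exchanged. The
\emph{$k$-th Gaussian map}
\[\gamma_k\colon R_k(L)\la H^0(C,L^{\otimes2}\otimes\omega_C^{\otimes k})\]
is the restriction to $\Delta$ of sections of $(L\boxtimes L)(-k\Delta)$.
\end{defi}

Symmetric sections have even order along $\Delta$, and skew sections have odd
order. Hence the parity condition does not affect the image of $\gamma_k$, and
\[R_0(L)=\Sym^2H^0(L),\qquad R_1(L)=\textstyle\bigwedge^2H^0(L),\qquad
\ker\gamma_k=R_{k+2}(L).\]
If $\deg L=2g-2$, the target of $\gamma_k$ has dimension $(2k+3)(g-1)$.

\subsection{The maximal rank problem}
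Let $L=\omega_C\otimes\eta$, with $\eta$ nontrivial of degree zero, so that
$h^0(L)=g-1$. Since $(k+2)(k+3)-k(k+1)=2(2k+3)$, induction on $k$ gives
\begin{equation}\label{lower}
\dim R_k(L)\ \ge\ \tfrac12(g-1)\bigl(g-k(k+1)\bigr),
\end{equation}
with equality for $k=0,1$.

\begin{thm}\label{level}
Let $\ell\ge2$, let $(C,\eta)$ be a general level $\ell$ curve of genus $g$,
and set $L=\omega_C\otimes\eta$. Then for every $k\ge0$
\[\dim R_k(L)=\tfrac12(g-1)\max\{0,\,g-k(k+1)\}.\]
Hence all the Gaussian maps of $L$ have maximal rank: $\gamma_k$ is surjective
if and only if $g\ge(k+2)(k+3)$, and injective if and only if
$g\le(k+2)(k+3)$.
\end{thm}

By semicontinuity, the same holds for a general line bundle of degree $2g-2$
on a general curve.

\begin{thm}\label{canonical}
There is an absolute constant $c$ such that, for a general curve $C$ of genus
$g$:
\begin{enumerate}[(i)]
\item the $k$-th Gaussian map of $\omega_C$ is surjective for all
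$k\le\sqrt g-c\,g^{2/5}$;
\item $R_k(\omega_C)=0$ for all $k\ge\sqrt g+c\,g^{2/5}$.
\end{enumerate}
\end{thm}

Theorem \ref{level} is proved in sections \ref{plane} and \ref{prooflevel}.
Theorem \ref{canonical} is proved in section \ref{proofcan}, which is
independent of them and contains explicit bounds.

\begin{remark}
Suppose that $k\ge1$ and that the maps $\gamma_k,\gamma_{k-2},\dotsc$ of
$\omega_C$ are all surjective. Adding up the dimensions of their targets gives
$g\ge(k+1)(k+4)$. For $k=1,2$ these are the values $10$ and $18$ recalled in
the introduction.
\end{remark}

\section{Plane curves with multiple points}\label{plane}
Throughout this section we fix an integer $m\ge1$.

\subsection{Sets of monomials}
For a finite set $D\subset\Z^2$, let $\ma P(D)$ be the span of the monomials
$x^\alpha y^\beta$ with $(\alpha,\beta)\in D$. Consider the map from
$\ma P(D)$ to the $m$-jets at $n$ general points of $(\C^*)^2$. We say that
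$D$ \emph{supports} $n$ points if this map is surjective, and that $D$
\emph{is killed by} $n$ points if it is injective. The first property passes
to larger sets, the second to smaller ones.

We compute jets by means of the operators $f(x\partial_x,y\partial_y)$, where
$f$ runs over the polynomials of degree less than $m$. At a point $p$, such an
operator takes the value $f(u)p^u$ on the monomial with exponent $u$.

The next three lemmas are versions of the cutting method of \cite{dum} and of
the reduction method of \cite{DJ}. We include the short proofs.

\begin{lemma}\label{cut}
Let $D=D_1\sqcup D_2$, where $D_1$ and $D_2$ are strictly separated by a line.
If each $D_i$ supports (respectively, is killed by) $n_i$ points, then $D$
supports (respectively, is killed by) $n_1+n_2$ points.
\end{lemma}
\begin{proof}
Choose an integral affine function $\lambda$, negative on $D_1$ and positive
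on $D_2$. Its linear part defines a one-parameter subgroup of $(\C^*)^2$, with
parameter $t$. Translate the first $n_1$ points by $t$ and the others by
$t^{-1}$. Up to a rescaling of the rows of the evaluation matrix, the column
of $u$ gets multiplied by $t^{\lambda(u)}$ in the first group of rows, and by
$t^{-\lambda(u)}$ in the second. Multiply this column by $t^{|\lambda(u)|}$.
As $t\to0$, the matrix tends to the direct sum of the evaluation matrices of
$D_1$ and $D_2$.
\end{proof}

\begin{lemma}\label{rows}
Suppose that $D$ lies on parallel lines containing $n_1>n_2>\cdots>n_s$ points
of $D$, with $n_1\le m$. Then every function on $D$ is the restriction of a
polynomial of degree less than $m$. Equivalently, $D$ is killed by one point.
\end{lemma}
\begin{proof}
Let $l_i$ be an equation of the $i$-th line. Since $n_i\le m+1-i$, the
polynomials $l_1\cdots l_{i-1}f$ with $\deg f\le m-i$ take arbitrary values at
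the $n_i$ points of that line. They vanish on the previous lines.
\end{proof}

A \emph{column} of $D$ is a nonempty intersection of $D$ with a vertical line.
We list the columns from left to right.

\begin{lemma}\label{peel}
Suppose that $D$ has at least $m$ columns, and that for some $s\ge0$ the sizes
of the first $m$ satisfy
\[c_1<\cdots<c_s<m,\qquad c_{s+1},\dotsc,c_m\ge m.\]
Set $v_i=c_i$ for $i\le s$, and let $v_{s+1}>\cdots>v_m$ be the remaining
elements of $\{1,\dotsc,m\}$. Let $S$ consist of the $v_i$ highest points of
the $i$-th column, for $i=1,\dotsc,m$. If $D\smallsetminus S$ supports $n$
points, then $D$ supports $n+1$ points.
\end{lemma}
\begin{proof}
Order $D$ by columns, and each column from the top down. View each point of
$D$ as a linear form on the polynomials of degree less than $m$. By Lemma
\ref{rows} and a dimension count, $S$ is a basis of the space of these forms.

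We claim that every $u\in D\smallsetminus S$ is a combination of earlier
elements of $S$. This is clear if $u$ lies beyond the $m$-th column. Otherwise
$u$ lies in the $i$-th column, with $s<i\le m$, and all the numbers
$m,m-1,\dotsc,v_i$ occur among $v_1,\dotsc,v_i$. Take a polynomial of degree
less than $m$ which vanishes at the elements of $S$ preceding $u$. By
B\'ezout's theorem it is successively divisible by the equations of the lines
carrying $m,m-1,\dotsc,v_i$ of these elements. So it vanishes at $u$, which
proves the claim.

Now choose an integral linear function $\lambda$ which is strictly increasing
on $D$, and move one point along the corresponding one-parameter subgroup.
This multiplies the column of $u$ in the evaluation matrix by
$t^{\lambda(u)}$. By the claim, as $t\to0$, the subspace of $\ma P(D)$ with
zero $m$-jet at the moving point tends to $\ma P(D\smallsetminus S)$. Hence,
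for general $t$, this subspace maps onto the $m$-jets at $n$ further general
points.
\end{proof}

\subsection{Strips and triangles}
For $h\ge1$ consider the strip
\[S_h=\{(\alpha,\beta)\in\Z^2:\ \alpha\ge0,\quad 0\le\beta<h,\quad
\alpha+\beta<m(m+1)+h\}.\]

\begin{lemma}\label{strip}
The set $S_h$ is killed by $m+1+h$ points if $h\le m$, and it supports
$m+1+h$ points if $h\ge m$.
\end{lemma}
\begin{proof}
Set $n=m+1+h$, and suppose first that $h\le m$. Consider the rectangle with
$h$ rows of length $w=2m-h+1$. A diagonal line cuts it into two sets, each
with rows of lengths $m,m-1,\dotsc,m-h+1$. By Lemma \ref{rows} each is killed
by one point. Place $n$ such sets side by side, alternating the two shapes. By
Lemma \ref{cut} their union is killed by $n$ points, so it is enough to check
that the union contains $S_h$.

If $n$ is odd, the row of the union at height $\beta$ has length
$(n-1)w/2+m-\beta$. This exceeds the length of the same row of $S_h$ by
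$(m-h)(h+1)/2\ge0$. If $n$ is even, then $h<m$ and all rows of the union have
length $nw/2$. This exceeds the length of the longest row of $S_h$ by
$\bigl(m+1+h(m-h)-2h\bigr)/2\ge0$.

For $h=m$ we have $\#S_m=(2m+1)\binom{m+1}2$, so $S_m$ also supports $n$
points. For the same reason an $m\times(m+1)$ rectangle supports two points.

Now let $h>m$. Then $S_h$ contains the rectangle with $m(m+1)$ columns of size
$h$. If $h=m+1$, we cut it into $m+1$ rectangles with $m$ columns each, and
find that it supports $2m+2=n$ points.

If $h\ge m+2$, we apply Lemma \ref{peel} repeatedly to this rectangle. At each
stage the sizes of the columns increase strictly until they reach $h$, if they
do, and are constant from then on. Indeed, this property implies the
hypothesis of Lemma \ref{peel} as long as $m$ columns remain. It is preserved,
because the first $s$ columns disappear and the next $m-s$ lose strictly
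decreasing positive amounts. When the process stops, at most $(m-1)h$ points
are left. So the number of steps is at least
\[\frac{m(m+1)h-(m-1)h}{m(m+1)/2}=2h-\frac{2h(m-1)}{m(m+1)}.\]
This is larger than $m+h$, since $(h-m)(m^2-m+2)>2m(m-1)$. Hence the rectangle
supports $n$ points.
\end{proof}

\begin{lemma}\label{triangle}
The forms of degree $m^2+m-1$ on $\PP^2$ map isomorphically to the $m$-jets at
$m^2+m+1$ general points.
\end{lemma}
\begin{proof}
Let $G=T_{\PP^2}(-1)$, so that $G^\vee=G(-1)$. By the Euler sequence,
$(\Sym^iG)(-1)$ has a two-term resolution by sums of copies of $\OO(-2)$ and
$\OO(-1)$. So it has no cohomology. By Serre duality, neither has
$(\Sym^iG)(-i-2)$.

The bundle $E=G(m)$ is globally generated, with $c_1=2m+1$ and $c_2=m^2+m+1$.
A general section vanishes on a reduced set $Z$ of $m^2+m+1$ points, and gives
the resolution
\[0\la\Sym^{m-1}E^\vee\otimes\det E^\vee\la\Sym^mE^\vee\la\ma I_Z^m\la0.\]
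After twisting by $\OO(m^2+m-1)$, the first two terms become
$(\Sym^{m-1}G)(-m-1)$ and $(\Sym^mG)(-1)$. Thus $\ma I_Z^m(m^2+m-1)$ has no
cohomology, and we conclude by semicontinuity.
\end{proof}

\begin{prop}\label{fat}
The space of forms of degree $g-3-m$ on $\PP^2$ with multiplicity at least $m$
at $g$ general points has dimension
\[\tfrac12(g-1)\max\{0,\,g-(m+1)(m+2)\}.\]
\end{prop}
\begin{proof}
Let $T_n=\{(\alpha,\beta):\alpha,\beta\ge0,\ \alpha+\beta<n\}$. The forms of
degree $g-3-m$ correspond to $T=T_{g-2-m}$. We have the identity
\[(g-1-m)(g-2-m)-g\,m(m+1)=(g-1)\bigl(g-(m+1)(m+2)\bigr).\]
So we must show that $T$ supports $g$ points if $g\ge(m+1)(m+2)$, and that it
is killed by $g$ points if $g\le(m+1)(m+2)$.

Define $h$ by $g=(m^2+m+1)+(m+1+h)$. Then $T=T_{m(m+1)+h}$, and the two cases
are $h\ge m$ and $h\le m$. If $h\ge1$, a horizontal line cuts $T$ into $S_h$
and a translate of $T_{m(m+1)}$. The result follows from Lemmas \ref{cut},
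\ref{strip} and \ref{triangle}.

If $h\le0$ and $g\ge m^2+m+1$, then $T\subset T_{m(m+1)}$ is killed by $g$
points, by Lemma \ref{triangle}. Finally, let $g\le m(m+1)$. For $m=1$ the
degree is negative. For $m>1$, by induction on $m$, there is no nonzero form
of degree $g-2-m$ with multiplicity $m-1$ at the $g$ points. This is stronger
than what we need.
\end{proof}

\section{Proof of the theorem on level curves}\label{prooflevel}
\subsection{A limit root on a rational curve}
Let $C_0$ be the stable curve obtained from $\PP^1$ by identifying $g$ general
pairs of points $p_i,q_i$, and let $\nu\colon\PP^1\to C_0$ be the
normalization.

\begin{lemma}\label{family}
There exist a smoothing $\ma C\to B$ of $C_0$ over a disc, and a coherent
sheaf $\ma F$ on $\ma C$, flat over $B$, such that
$\ma F_0\simeq\nu_*\OO_{\PP^1}(g-2)$ and
$\ma F_t\simeq\omega_{C_t}\otimes\eta_t$ for $t\ne0$, where $\eta_t$ has order
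exactly $\ell$.
\end{lemma}
\begin{proof}
Let $X$ be the union of $\PP^1$ and of $g$ smooth rational curves $E_i$, with
$E_i$ joining $p_i$ to $q_i$. Give the weight $1$ to $p_i$ and the weight
$\ell-1$ to $q_i$. The total weight is divisible by $\ell$, so by
\cite[\S2.2]{CCC} there is a limit $\ell$-th root of $\OO_{C_0}$ on $X$ with
these weights.

The base of its universal deformation \cite[\S\S3.2--3.3]{CCC} is smooth, as
one weight at each node is $1$. We restrict this deformation to a general disc
$B$ through the origin. We obtain smoothings $\ma X$ of $X$ and $\ma C$ of
$C_0$, a morphism $\pi\colon\ma X\to\ma C$ contracting the $E_i$, and a line
bundle $\eta$ on $\ma X$, of degree $1$ on each $E_i$, with
\[\eta^{\otimes\ell}\simeq\OO_{\ma X}(-\ma E).\]
Here $\ma E$ is an effective Cartier divisor, supported on the $E_i$, which
cuts on $\PP^1$ the divisor $\sum_i\bigl(p_i+(\ell-1)q_i\bigr)$. In particular
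$\eta$ has degree $-g$ on $\PP^1$.

Set $\ma F=\omega_{\ma C/B}\otimes\pi_*\eta$. Since $\eta$ has degree $1$ on
each $E_i$, we have $R^1\pi_*\eta=0$. So $\ma F$ is flat over $B$ and its
formation commutes with base change (see also \cite[\S4.2]{CCC}). A section of
$\OO_{E_i}(1)$ is determined by its values at $p_i$ and $q_i$, which are
arbitrary. Hence $\ma F_0\simeq\nu_*\OO_{\PP^1}(2g-2-g)$.

Let $e$ be the order of $\eta_t$ for $t\ne0$; it divides $\ell$. Then
$\eta^{\otimes e}\simeq\OO_{\ma X}(D)$ for a Cartier divisor $D$ supported on
$X$. After subtracting a multiple of $X$, we may assume that $D$ is supported
on the $E_i$. The divisor $\ell D+e\ma E$ is principal and vertical, so it is
a multiple of $X$, and therefore it is zero. Restricting to $\PP^1$ and
looking at the coefficient of $p_1$, we see that $\ell$ divides $e$.
\end{proof}

\subsection{Reduction to the plane}
\begin{proof}[Proof of Theorem \ref{level}]
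By \eqref{lower} and semicontinuity, it is enough to bound $\dim R_k(\ma F_t)$
from above, for $k\ge2$ and general $t$. Set $m=k-1$.

On $\ma C\times_B\ma C$ consider the flat sheaf $\ma M=\ma F\boxtimes\ma F$,
the ideal $\ma I$ of the diagonal, and the quotient
$\ma Q=\ma M/\ma I^m\ma M$. The involution exchanging the factors acts on
them. We push them forward to the relative symmetric square, and denote by
$\ma M^\epsilon$ and $\ma Q^\epsilon$ the summands on which the involution
acts as $\epsilon=(-1)^k$. Let $\ma K$ be the kernel of
$\ma M^\epsilon\to\ma Q^\epsilon$. By parity, $H^0(\ma K_t)=R_k(\ma F_t)$ for
$t\ne0$.

\medskip\noindent
{\bf Step 1.} {\it The sheaf $\ma Q^\epsilon$ is flat over $B$.}

Away from the nodes, $\ma C$ is smooth over $B$ and $\ma F$ is invertible. So
the $B$-torsion $\ma T$ of $\ma Q^\epsilon$ has finite support. As
$\ma Q^\epsilon/\ma T$ is flat, for $t\neq0$ we have
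\[\chi(\ma Q^\epsilon_0)=\chi(\ma Q^\epsilon_t)+\operatorname{length}\ma T_0.\]
We compute the two Euler characteristics. The sums below run over the integers
$i$ with $0\le i\le k-2$ and $i\equiv k\pmod 2$. Filtering by the powers of
$\ma I$ gives
\[\chi(\ma Q^\epsilon_t)=\sum_i(2i+3)(g-1).\]

The sheaf $\ma M_0$ is the direct image of $\OO(g-2,g-2)$ from
$\PP^1\times\PP^1$. At a node $xy=0$, the ideal of the diagonal is
$(x-x',y-y')$. Hence its inverse image on $\PP^1\times\PP^1$ is the ideal of
the disjoint union of $\Delta$ and of the $2g$ reduced points $(p_i,q_i)$,
$(q_i,p_i)$. The involution exchanges these points in pairs, so
\[\chi(\ma Q^\epsilon_0)=\sum_i(2g-3-2i)+g\binom k2.\]
The difference of the two expressions is $g\binom k2-g\sum_i(2i+1)=0$. Thus
$\ma T_0=0$, and $\ma T=0$ by Nakayama's lemma.

\medskip\noindent
{\bf Step 2.} {\it Step 1 and Proposition \ref{fat} imply the theorem.}

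By Step 1, $\ma K$ is flat over $B$, and $\ma K_0$ is the kernel of
$\ma M_0^\epsilon\to\ma Q_0^\epsilon$. Its sections are the forms of bidegree
$(g-2,g-2)$ and parity $\epsilon$ which vanish to order at least $m$ along
$\Delta$ and at the points $(p_i,q_i)$. By parity, such a form is divisible by
the $k$-th power of the equation of $\Delta$, and the quotient is symmetric.

So $H^0(\ma K_0)$ is the space of forms of degree $g-2-k=g-3-m$ on
$\Sym^2\PP^1=\PP^2$ with multiplicity at least $m$ at the $g$ general points
$p_i+q_i$. For general $t$, Proposition \ref{fat} gives
\[\dim R_k(\ma F_t)\le h^0(\ma K_0)=\tfrac12(g-1)\max\{0,\,g-k(k+1)\}.\]
The statements on $\gamma_k$ follow, since $\ker\gamma_k=R_{k+2}(L)$.
\end{proof}

\section{The canonical bundle}\label{proofcan}
\subsection{Neighbourhoods of the diagonal}\label{neigh}
Let $X$ be a stable curve of genus $g$ whose components $P_u$ are smooth and
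rational, and set $V=H^0(\omega_X)$. Let $\ma I$ be the ideal of the diagonal
in $X\times X$. For $j\ge1$ put
\[Q_j=(\omega_X\boxtimes\omega_X)\otimes\OO/\ma I^j,\qquad
\rho_j\colon V\otimes V\la H^0(Q_j),\]
where $\rho_j$ is the restriction map.

\begin{lemma}\label{semi}
Let $C$ be a general smooth curve of genus $g$.
\begin{enumerate}[(i)]
\item If $H^1(Q_j)=0$ and $\rho_j$ is surjective, then the maps
$\gamma_0,\dotsc,\gamma_{j-1}$ of $\omega_C$ are surjective.
\item If $\rho_j$ is injective, then $R_k(\omega_C)=0$ for all $k\ge j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a smoothing of $X$ over a disc, with equation $xy=t$ at each node. We
check that the relative version $\ma Q_j$ of $Q_j$ is flat. Set $\xi=x'-x$ and
$\zeta=y'-y$. Near a node, the fibered square has equation
$y\xi+x\zeta+\xi\zeta=0$, and the ideal of the diagonal is $(\xi,\zeta)$. The
associated graded ring is
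\[\C\{x,y\}[\xi,\zeta]/(y\xi+x\zeta).\]
It is a domain, so it has no $t$-torsion. This proves flatness.

The spaces $H^0(\omega)\otimes H^0(\omega)$ of the fibers form a vector bundle
on the disc. It maps to the direct image of $\ma Q_j$, which is torsion-free.
If the kernel of this map were nonzero, it would contain a section not
vanishing at the origin. This proves (ii).

In case (i), the direct image of $\ma Q_j$ commutes with base change near the
origin. Hence $H^0(\omega_C)^{\otimes2}$ maps onto the sections of
$\omega_C\boxtimes\omega_C$ over $j\Delta$. As
$H^1(\omega_C^{\otimes(i+2)})=0$ for all $i\ge0$, the same holds over
$(k+1)\Delta$ for each $k<j$. So $\gamma_k$ is surjective.
\end{proof}

We now describe $Q_j$. Let $d_u$ be the number of nodes on $P_u$. An element
of $V$ is determined by its residues at the nodes, and an element of
$V\otimes V$ by its double residues at the ordered pairs of nodes.

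Restriction to the surfaces $P_u\times P_u$ gives a map
\[Q_j\la\bigoplus_u\OO_{j\Delta_u}(d_u-2,d_u-2),\]
where $\Delta_u$ is the diagonal of $P_u$. Let $Q'$ be its image and $T$ its
kernel. At a point $(e,e)$, where $e$ is a node, the local ring
$\C\{x,y,x',y'\}/(xy,x'y')$ maps onto the subring of
$\C\{x,x'\}\times\C\{y,y'\}$ of pairs with equal constant terms. The kernel of
this map is
\[J=xy'\,\C\{x,y'\}\oplus x'y\,\C\{x',y\},\]
and the image of $\ma I^j$ is $((x-x')^j)\times((y-y')^j)$. Therefore:
\begin{enumerate}[$\bullet$]
\item $Q'$ consists of the collections of sections whose two double residues
at $(e,e)$ agree, for every node $e$;
\item the stalk of $T$ at $(e,e)$ is a quotient of $J/\ma I^jJ$. If $e$ joins
$P_v$ and $P_w$, then $J/\ma I^jJ$ is the sum of the spaces of $j$-jets of
\emph{regular} two-forms at $(e,e)$ on $P_v\times P_w$ and on $P_w\times P_v$.
\end{enumerate}
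Moreover, an element of $\ker\rho_j$ vanishes to order at least $j$ at
$(e,e)$, as a section of $\omega_X\boxtimes\omega_X$, on both of these
surfaces.

\subsection{Clusters of poles}
For a finite set $A\subset\C$, let $U^+(A)$ be the span of the forms
$dx/(x-a)$ with $a\in A$. Let $U(A)$ be the subspace of forms which are
regular at infinity.

\begin{lemma}\label{cluster}
Let $(A_\alpha)$ and $(B_\beta)$ be finite families of general finite subsets
of $\C$, and let $\ma R$ be a set of pairs of indices $(\alpha,\beta)$.
\begin{enumerate}[(i)]
\item If all the subsets have $j+2$ elements and $n\le2\,\#\ma R$, then
$\bigoplus_{\ma R}U(A_\alpha)\otimes U(B_\beta)$ maps onto the $j$-jets at $n$
general points of $\C^2$.
\item If all the subsets have at most $j$ elements and $n\ge2\,\#\ma R$, then
$\bigoplus_{\ma R}U^+(A_\alpha)\otimes U^+(B_\beta)$ injects into the $j$-jets
at $n$ general points of $\C^2$.
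\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $n=2\,\#\ma R$ and, in (ii), that the subsets have exactly
$j$ elements. Fix a set $A$ of the given size and two points $z_1,z_2$ of
$\C\smallsetminus A$.

Consider first a single pair $(A,A)$, with the points $(z_1,z_1)$ and
$(z_2,z_2)$. Our space of forms is $H^0(\OO(j,j))$ in case (i) and
$H^0(\OO(j-1,j-1))$ in case (ii). Choose coordinates in which $z_1=0$ and
$z_2=\infty$. The jet at the first point gives the coefficients of the
monomials of total degree less than $j$. The jet at the second gives those of
total degree greater than $j$ in case (i), and greater than $j-2$ in case
(ii). This proves the lemma for a single pair.

In general, take $A_\alpha=c_\alpha+\varepsilon A$ and
$B_\beta=c'_\beta+\varepsilon A$, with distinct $c_\alpha$ and distinct
$c'_\beta$. Use the points
$(c_\alpha+\varepsilon z_i,\,c'_\beta+\varepsilon z_i)$, for
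$(\alpha,\beta)\in\ma R$ and $i=1,2$. Compute the jets there in the
coordinates $(x-c_\alpha)/\varepsilon$ and $(y-c'_\beta)/\varepsilon$. In
these coordinates, the forms with poles in another cluster tend to zero with
$\varepsilon$. So the evaluation matrix tends to a direct sum of copies of the
matrix for a single pair.
\end{proof}

Our curves will have bipartite dual graphs. We write $v$ for a vertex on the
left, $w$ for a vertex on the right, and $N_{vw}$ for the set of nodes joining
$P_v$ to $P_w$. The nodes are in general position on each component. Since
their positions vary in an irreducible variety, finitely many open conditions
on them can be checked one at a time.

Fix a prime $q\ge7$, and identify $\F_q$ with $\{0,\dotsc,q-1\}$. Let $G_q$ be
the group of the $q(q-1)$ affine permutations of $\F_q$. We shall use the
following fact:
\begin{enumerate}[$(*)$]
\item for $a\ne a'$ in $\F_q$, as $w$ runs over $G_q$, the pair $(w(a),w(a'))$
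runs once over all the ordered pairs of distinct elements of $\F_q$.
\end{enumerate}

\subsection{Surjectivity}
\begin{prop}\label{surj}
Let $q\ge7$ be a prime, and suppose that
\[g\ \ge\ \frac q{q-6}\,(k+3)^2+3q^4(k+3).\]
Then the maps $\gamma_0,\dotsc,\gamma_k$ of a general canonical curve of genus
$g$ are surjective.
\end{prop}
\begin{proof}
Set $j=k+1$. We construct a curve $X$ which satisfies the hypothesis of Lemma
\ref{semi}, (i).

The left vertices are the elements $v$ of $\F_q\times\{1,2,3\}$; we write
$\bar v$ for the first coordinate. The right vertices are the elements $w$ of
$G_q$. The \emph{label} of $(v,w)$ is
$\lambda(v,w)=w(\bar v)\in\{0,\dotsc,q-1\}$. The sum of all the labels is
$\sigma=\frac32q^2(q-1)^2$.

There are $q^2+2q$ vertices, so we need $\delta=g-1+q^2+2q$ nodes. Put
$\mu=\lfloor\delta/((j+2)\sigma)\rfloor$. We distribute the nodes so that
\[\mu(j+2)\lambda(v,w)\ \le\ \#N_{vw}\ \le\ (\mu+1)(j+2)\lambda(v,w).\]
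Since $2\sigma\le3q^4$, the hypothesis gives
\begin{equation}\label{mu}
(\mu-1)\,\sigma\,(1-6/q)\ \ge\ j+2.
\end{equation}
In particular $\mu\ge2$. The graph is connected. Every vertex has at least
three neighbours, and is joined to each by at least $j+2$ nodes. Moreover, for
every vertex there are two other vertices with the same set of neighbours.

\medskip\noindent
{\bf Step 1.} {\it We have $H^1(Q_j)=0$, and $V\otimes V$ maps onto $H^0(Q')$.}

Let $Q'_u\subset\OO_{j\Delta_u}(d_u-2,d_u-2)$ be the subsheaf of sections
vanishing at $(e,e)$ for all nodes $e$ of $P_u$. Then $\bigoplus_uQ'_u$ is a
subsheaf of $Q'$, and the quotient has length one at each point $(e,e)$. The
sheaf $Q'_u$ is filtered by line bundles on $\PP^1$ of degrees $d_u-4$ and
$2d_u-4-2i$, for $0<i<j$. These are positive, so $H^1(Q')=0$. As $T$ has
finite support, also $H^1(Q_j)=0$.

Given a node $e$, choose two more nodes $e',e''$ joining the same components.
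Take the tensor product of a form with poles at $e,e'$ and a form with poles
at $e,e''$. Its double residue is nonzero at $(e,e)$ and zero at $(f,f)$ for
every other node $f$. It remains to lift a section $\phi$ of a single $Q'_u$.

Let $A_1,\dotsc,A_s\subset P_u$ be the sets of nodes joining $u$ to its
neighbours $z_1,\dotsc,z_s$, and let $Z=\bigcup_iA_i\times A_i$. We claim that
$Z$ imposes independent conditions on $\OO(d_u-2-j,d_u-2-j)$. To separate
$(a,b)\in A_i\times A_i$ from the other points, divide the remaining sets
$A_{i'}$ into two nonempty groups. Take the vertical lines through
$A_i\smallsetminus\{a\}$ and through the first group, and the horizontal lines
through $A_i\smallsetminus\{b\}$ and through the second. In each direction
there are at most $d_u-1-(j+2)$ lines, which proves the claim.

Extend $\phi$ to a section $\Phi$ of $\OO(d_u-2,d_u-2)$. By the claim, we can
add a section vanishing on $j\Delta_u$ so that $\Phi$ vanishes on
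$Z\smallsetminus\Delta_u$. Then all the double residues of $\Phi$ on $Z$ are
zero.

Let $u_1,u_2$ be two other vertices with the same neighbours as $u$. For
$h=1,2$, fix one node between $u_h$ and each $z_i$. A form on $P_u$, with
simple poles at the nodes, extends uniquely to an element of $V$ whose only
further poles are at these fixed nodes. Let $s_h$ denote this linear extension
map. The extension is supported on $P_u$, $P_{u_h}$ and the $P_{z_i}$. Its
restriction to $P_{z_i}$ depends only on the residues at $A_i$.

Now $(s_1\otimes s_2)(\Phi)$ restricts to $\Phi$ on $P_u\times P_u$. It
vanishes on $P_{z_i}\times P_{z_i}$, because $\Phi$ has no double residues on
$A_i\times A_i$. It vanishes on the squares of the remaining components,
because $u_1\ne u_2$. So it lifts $\phi$.

\medskip
For the next step, let $U_{vw}\subset V$ be the space of forms with poles only
at $N_{vw}$. They are supported on $P_v\cup P_w$. For a pair $(v,w)$ with
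label $\lambda\ge1$, set
\[W_{vw}=\bigoplus U_{vw'}\otimes U_{v'w},\]
where the sum is over all $v'\ne v$ and $w'\ne w$ with
$\lambda(v',w')<\lambda$.

\medskip\noindent
{\bf Step 2.} {\it The space $W_{vw}$ maps onto the $j$-jets of regular
two-forms on $P_v\times P_w$ at the points $(e,e)$, $e\in N_{vw}$.}

These points are general with respect to the poles of the forms in $W_{vw}$.
In each set $N_{vw'}$ choose $\mu\lambda(v,w')$ disjoint clusters of $j+2$
nodes, and do likewise in each $N_{v'w}$. The number of pairs of clusters
contributing to $W_{vw}$ is
\[\#\ma R=\mu^2\sum\lambda(v,w')\lambda(v',w),\]
with the same range of summation as above.

Fix $v'$ with $\bar v'\ne\bar v$, and an integer $a$ with $0\le a<\lambda$. By
$(*)$, the sum of $\lambda(v,w')$ over all $w'$ with $w'(\bar v')=a$ is
$\binom q2-a$. After omitting $w'=w$, it is still at least
$\binom q2-2(q-1)=\frac12(q-1)(q-4)$. The sum of $\lambda(v',w)$ over these
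$v'$ is $3\bigl(\binom q2-\lambda\bigr)\ge\frac32(q-1)(q-2)$. Hence, by
\eqref{mu},
\begin{align*}
2\,\#\ma R\ &\ge\ \tfrac32\,\mu^2\lambda\,(q-1)^2(q-2)(q-4)
\ \ge\ (\mu^2-1)\,\lambda\,\sigma\,(1-6/q)\\
&\ge\ (\mu+1)(j+2)\lambda\ \ge\ \#N_{vw}.
\end{align*}
So Lemma \ref{cluster}, (i), applies.

\medskip\noindent
{\bf Step 3.} {\it The map $\rho_j$ is surjective.}

By Step 1, it suffices to show that the image of $\rho_j$ contains $H^0(T)$.
An element of a summand $U_{vw'}\otimes U_{v'w}$ of $W_{vw}$ is supported on
the four surfaces
\[P_v\times P_w,\qquad P_{w'}\times P_{v'},\qquad P_v\times P_{v'},\qquad
P_{w'}\times P_w.\]
None of them is the square of a component, so the element maps into $H^0(T)$.
The last two surfaces do not meet the diagonal, since the graph is bipartite.
The second meets it only at nodes of label less than $\lambda$.

Thus, by Step 2, we can use $W_{vw}$ to prescribe the jets at the nodes of
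$N_{vw}$ on $P_v\times P_w$. The only other jets that change are at nodes of
smaller label. The image of $W_{vw}$ under the exchange of factors does the
same on $P_w\times P_v$. Treating the pairs $(v,w)$ in order of decreasing
label, we can prescribe all the jets. By \ref{neigh}, this gives every section
of $T$.
\end{proof}

\subsection{Vanishing}
\begin{prop}\label{van}
Let $q\ge7$ be a prime and $j\ge1$, and suppose that
\[q^4j\ \le\ g\ \le\ \frac{q-1}{q+3}\,j^2-2q^4j.\]
Then $R_k(\omega_C)=0$ for all $k\ge j$, for a general curve $C$ of genus $g$.
\end{prop}
\begin{proof}
This time the left vertices are the elements of $\F_q$, the right vertices are
those of $G_q$, and the labels are $\lambda(v,w)=w(v)+1\in\{1,\dotsc,q\}$. Set
$\Sigma=\binom{q+1}2$. The sum of the labels is
$\sigma=q(q-1)\Sigma\le q^4/2$.

We need $\delta=g-1+q^2$ nodes. Put $\mu=\lfloor\delta/(j\sigma)\rfloor\ge1$,
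and distribute the nodes so that
\[\mu j\,\lambda(v,w)\ \le\ \#N_{vw}\ \le\ (\mu+1)j\,\lambda(v,w).\]
We have $(\mu+3)j\sigma\le\delta+3j\sigma\le g+2q^4j$. So the hypothesis gives
\begin{equation}\label{mu2}
2(\mu+3)\,\Sigma(\Sigma+q)=(\mu+3)\,\sigma\,\frac{q+3}{q-1}\ \le\ j.
\end{equation}

Let $\Phi\in\ker\rho_j$. We show, by descending induction on
$\lambda=\lambda(v,w)$, that $\Phi$ vanishes on $P_v\times P_w$ and on
$P_w\times P_v$. Then all the double residues of $\Phi$ are zero, so $\Phi=0$,
and Lemma \ref{semi}, (ii), applies. By symmetry we need only consider
$P_v\times P_w$.

The double residues of $\Phi$ at the points of $N_{vw'}\times N_{v'w}$ can
also be computed on $P_{w'}\times P_{v'}$. By induction they vanish if
$\lambda(v',w')>\lambda$. So the restriction of $\Phi$ to $P_v\times P_w$ lies
in the space
\[W\subset H^0\bigl(\OO(d_v-2,d_w-2)\bigr)\]
of sections vanishing on $N_{vw'}\times N_{v'w}$ for all $v'\ne v$ and
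$w'\ne w$ with $\lambda(v',w')>\lambda$. It also has multiplicity at least $j$
at the points $(e,e)$, $e\in N_{vw}$.

The space $W$ does not depend on the position of the nodes of $N_{vw}$. Hence
it is enough to show that $W$ injects into the $j$-jets at $\#N_{vw}$ general
points. Fix any general position of $N_{vw}$, and use it to regard the
elements of $W$ as two-forms with simple poles. In suitable affine coordinates
we get
\[W\subset\bigoplus U^+(N_{vw'})\otimes U^+(N_{v'w}),\]
where the sum is over the pairs $(v',w')$ such that $v'=v$, or $w'=w$, or
$\lambda(v',w')\le\lambda$.

We bound the sum of the products $\lambda(v,w')\lambda(v',w)$ over these
pairs. The pairs with $v'=v$ contribute $\lambda(q-1)\Sigma$, and those with
$w'=w$ contribute $\lambda\Sigma$. By $(*)$, those with $v'\ne v$ and
$\lambda(v',w')\le\lambda$ contribute at most $\lambda\Sigma^2$. The total is
at most $\lambda\Sigma(\Sigma+q)$.

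Divide each $N_{vw'}$ into $(\mu+1)\lambda(v,w')$ clusters of at most $j$
nodes, and do likewise for each $N_{v'w}$. The number $\#\ma R$ of pairs of
clusters which occur satisfies, by \eqref{mu2},
\[2\,\#\ma R\le2(\mu+1)^2\lambda\,\Sigma(\Sigma+q)
\le2\mu(\mu+3)\lambda\,\Sigma(\Sigma+q)\le\mu j\lambda\le\#N_{vw}.\]
Lemma \ref{cluster}, (ii), completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
We always have $R_k(\omega_C)=0$ for $k>2g-2$. So finitely many genera can be
absorbed into the constant $c$, and we may assume that $g$ is large. Choose a
prime $q$ with $g^{1/10}\le q\le2g^{1/10}$.

If $k+3\le\sqrt g$, the right hand side of the inequality in Proposition
\ref{surj} is at most $(k+3)^2+60\,g^{9/10}$. Thus the proposition applies
whenever $k+3\le\sqrt g-60\,g^{2/5}$. This proves (i).

For (ii), let $j=\lceil\sqrt g+40\,g^{2/5}\rceil$. Then $j\le2\sqrt g$, so
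$q^4j\le32\,g^{9/10}\le g$. Moreover
\[\frac{q-1}{q+3}\,j^2-2q^4j\ \ge\ j^2-16\,g^{9/10}-64\,g^{9/10}\ \ge\ g,\]
so Proposition \ref{van} applies.
\end{proof}

We end by illustrating Theorem \ref{level} in the genera where one of the maps
is square.

\begin{example}
Let $g=(k+2)(k+3)$. For a general level $\ell$ curve, $\gamma_k$ is an
isomorphism between spaces of dimension $(2k+3)(g-1)$. For $k=0$ and $\ell=2$,
this is the classical fact that the Prym map in genus $6$ is generically
\'etale. For $k=4$, that is, for $g=42$, the theorem gives:
\[
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&\ge6\\ \hline
\dim R_k(L)&861&820&738&615&451&246&0\\
\operatorname{rank}\gamma_k&123&205&287&369&451&246&0
\end{array}
\]
Here the injectivity of $\gamma_4$ comes from the fact that no plane curve of
degree $34$ has $42$ general points of multiplicity $5$.
\end{example}

\end{document}
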